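\documentclass[final]{IEEEtran}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,cite,tabularx}

\renewcommand{\Pr}[1]{\mathbb{P}\left(#1\right)}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\Nn}{\mathbb{N}}
\newcommand{\Ff}{\mathbb{F}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\codim}{\operatorname{codim}}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}

\begin{document}
\title{Typical subspaces from binary words}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Vigneaux proved an asymptotic equipartition property for a random process, driven by coin tosses, whose value at time $n$ is a subspace of $\mathbb{F}_q^n$. We give a short, self-contained proof that rests on two facts about the tosses. A subspace of dimension $k$ is exactly as likely as the word made of $k$ ones followed by $n-k$ zeros. The codimension is the number of zeros tossed so far, so it increases to a finite limit. The proof uses no $q$-binomial coefficients and constructs no optimal set. It also removes the continuity hypothesis on the error probability, and it determines the size of the typical set up to a constant factor.
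\end{abstract}

\section{Introduction}

\subsection{Equipartition for vector spaces}

Shannon's asymptotic equipartition property (AEP) describes the words that a memoryless source is likely to emit, and says how many there are \cite{shannon}. In \cite{vigneaux}, Vigneaux obtained a counterpart for the \emph{Grassmannian process}, a source whose message at time $n$ is a subspace $V_n$ of $\Ff_q^n$. The place of Shannon entropy is taken by the quadratic entropy
\begin{equation}
H_2(x):=1-x^2-(1-x)^2=2x(1-x).
\end{equation}
His main result \cite[Th.~2]{vigneaux} says, informally:

\textit{for each error probability $\epsilon$ outside a countable set, there is an explicit integer $\Delta$ such that, for large $n$, one must go exactly up to codimension $\Delta$ to collect probability $1-\epsilon$. Each subspace so collected has probability $q^{-n^2H_2(k/n)/2+o(n)}$, where $k$ is its dimension. There are $q^{n\Delta+o(n)}$ of them, and no set of probability at least $1-\epsilon$ has a smaller exponent.}

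The proof in \cite{vigneaux}, the only one we know, begins by counting subspaces. The asymptotics of the $q$-binomial coefficients are derived from the $q$-gamma function; counting results of this kind have since been extended to other classical groups \cite{leal}. They give the limiting probability $\mu(d)$ of each codimension $d$, and further estimates on infinite products show that these limits add up to one. For optimality, a smallest set is built greedily and analyzed with Chebyshev's inequality and a convexity argument.

\subsection{An argument with binary words}

We work instead with the coin tosses that drive the process. The probability of a subspace equals that of a sorted binary word (Proposition~\ref{prop:word}). It is therefore a product of numbers smaller than one, and discarding factors gives a single upper bound for \emph{all} subspaces of codimension at least $\Delta$. This replaces the greedy construction. The codimension of $V_n$ counts zeros, so it is \emph{monotone} in $n$. This replaces the asymptotic analysis, and it also covers the values of $\epsilon$ excluded in \cite{vigneaux}. The outcome is Theorem~\ref{thm:AEP}; Table~\ref{tab} compares the two proofs.

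\begin{table}[!t]
\caption{What each step of the proof relies on.}
\label{tab}
\centering
\renewcommand{\arraystretch}{1.4}
\newcolumntype{L}{>{\raggedright\arraybackslash}X}
\begin{tabularx}{\columnwidth}{|L|L|L|}
\hline
\textbf{Step} & \textbf{In \cite{vigneaux}} & \textbf{Here}\\ \hline
Law of $V_n$ & Induction on $n$ & The same induction, read on words\\ \hline
The codimension converges & $q$-gamma function, $q$-binomial theorem, dominated convergence & It is nondecreasing\\ \hline
No mass escapes & Two-sided estimates of infinite products & The limit has finite mean\\ \hline
Size of the typical set & Unimodality and asymptotics of $q$-binomials & Its probability is at most one\\ \hline
Optimality & Greedy set, Chebyshev, convexity & Discard factors of a product\\ \hline
\end{tabularx}
\end{table}

Several ingredients are known, although we prove everything that we use. The law of $V_n$ is \cite[Prop.~3]{vigneaux}. Its reading in terms of sorted words is implicit in the work of Gnedin and Olshanski \cite[Secs.~2, 4 and 5]{gnedin}, who match $q$-exchangeable binary sequences with invariant random subspaces and classify the ergodic laws by their limiting codimension. The representation of the $q$-binomial distribution by independent tosses goes back to Kemp and Newton \cite{kempnewton}, and its limit $\mu$ is the Heine distribution \cite{kemp,gerhold}. The passage from probabilities to cardinalities is the usual one in source coding, see \cite[Ch.~1]{han}. Our contribution is the short deduction of the AEP from these elements, together with the stronger statement that results.

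\subsection{Notation}

A prime power $q$ and a real number $\theta>0$ are fixed throughout, and $\Nn=\{0,1,2,\dots\}$. We regard $\Ff_q^{n-1}$ as a hyperplane of $\Ff_q^n$. The set of all subspaces of $\Ff_q^n$ is $\Gr(n)$, and $\codim v:=n-\dim v$ for $v\in\Gr(n)$. The word $1^k0^d$ consists of $k$ ones followed by $d$ zeros. We put $(a;x)_n:=\prod_{0\le j<n}(1-ax^j)$, allowing $n=\infty$. Constants implicit in $O(\cdot)$ depend only on $q$, $\theta$ and $\epsilon$.

\section{The source}

Section~\ref{sec:law} recalls the process and bounds the probability of a single subspace. Section~\ref{sec:asym} describes the limit of the codimension.

\subsection{Subspaces and sorted words}\label{sec:law}

Let $X_1,X_2,\dots$ be independent $\{0,1\}$-valued variables with
\begin{equation}
\Pr{X_i=0}=\alpha_i:=\frac{1}{1+\theta q^{i-1}}.
\end{equation}
The odds of a one at position $i$ are $(1-\alpha_i)/\alpha_i=\theta q^{i-1}$. Since $\sum_i\alpha_i<\infty$, the number $c:=\prod_{i\ge1}(1-\alpha_i)$ is positive. For a binary word $x$ of length $n$, let $P(x)$ be the probability that $(X_1,\dots,X_n)=x$.

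\begin{definition}[Grassmannian process \cite{vigneaux}]
A \emph{dilation} of $w\in\Gr(n-1)$ is a subspace $v\in\Gr(n)$ such that $w\subset v\not\subset\Ff_q^{n-1}$ and $\dim v=\dim w+1$. Start from $V_0=0$. At step $n$, toss $X_n$ independently of the past. If $X_n=0$, keep $V_n=V_{n-1}$. If $X_n=1$, let $V_n$ be a uniformly chosen dilation of $V_{n-1}$.
\end{definition}

\begin{proposition}\label{prop:word}
If $v\in\Gr(n)$ has dimension $k$, then
\begin{equation}\label{eq:word}
\Pr{V_n=v}=P(1^k0^{n-k})=\prod_{i=1}^k(1-\alpha_i)\prod_{i=k+1}^n\alpha_i.
\end{equation}
\end{proposition}

\begin{IEEEproof}
We use induction on $n$, the case $n=0$ being trivial. If $v\subset\Ff_q^{n-1}$, then $V_n=v$ means that $V_{n-1}=v$ and $X_n=0$, and the claim follows.

Otherwise $v$ is a dilation of exactly one space, $w=v\cap\Ff_q^{n-1}$, which has dimension $k-1$. Fix $e\in\Ff_q^n\setminus\Ff_q^{n-1}$. The dilations of $w$ are the spaces $w+\langle e+u\rangle$, one for each class $u\in\Ff_q^{n-1}/w$, so there are $q^{n-k}$ of them. By induction,
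\[
\Pr{V_n=v}=q^{k-n}\,P(1^{k-1}0^{n-k}1).
\]
Moving the last one from position $n$ to position $k$ multiplies the probability of the word by the ratio of the odds at these positions, which is $q^{k-n}$. The right-hand side is thus $P(1^k0^{n-k})$.
\end{IEEEproof}

\begin{corollary}\label{cor:bounds}
For each $m\in\Nn$ there is $C_m>0$ such that, for all $n$ and all $v\in\Gr(n)$,
\begin{align}
\Pr{V_n=v}&\le C_m\,q^{-mn} &&\text{if }\codim v\ge m,\label{eq:upper}\\
\Pr{V_n=v}&\ge C_m^{-1}q^{-mn} &&\text{if }\codim v\le m.\label{eq:lower}
\end{align}
\end{corollary}

\begin{IEEEproof}
If $\codim v\ge m$, keep only the last $m$ factors in \eqref{eq:word}; each is at most $\theta^{-1}q^{m-n}$. If $\codim v\le m$, the first product in \eqref{eq:word} is at least $c$, and the second has at most $m$ factors, each between $(1+\theta)^{-1}q^{-n}$ and $1$. So we may take $C_m=\max\{\theta^{-m}q^{m^2},(1+\theta)^m/c\}$.
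\end{IEEEproof}

\subsection{Asymptotics}\label{sec:asym}

The codimension $D_n:=n-\dim V_n$ is the number of zeros among $X_1,\dots,X_n$. It increases to the total number of zeros,
\begin{equation}
D:=\sum_{i\ge1}(1-X_i),
\end{equation}
which is almost surely finite because its mean is $\sum_i\alpha_i$. For $p\in(0,1)$ we can therefore define
\begin{equation}\label{eq:Delta}
\Delta(p):=\min\{\,m\in\Nn:\Pr{D\le m}\ge p\,\}.
\end{equation}
In \cite{vigneaux}, $\Delta$ is defined as the same quantile of an explicit law $\mu$. The next proposition serves only to show that the two definitions agree.

\begin{proposition}\label{prop:mu}
For every $d\in\Nn$,
\begin{equation}\label{eq:mu}
\Pr{D=d}=\mu(d):=\frac{\theta^{-d}q^{-d(d-1)/2}}{(q^{-1};q^{-1})_d\,(-\theta^{-1};q^{-1})_\infty}.
\end{equation}
\end{proposition}

\begin{IEEEproof}
The computation is in the Appendix.
\end{IEEEproof}

\section{The equipartition property}

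Section~\ref{sec:typical} proves the main theorem, and Section~\ref{sec:coding} translates it into a statement about block codes.

\subsection{Typical subspaces}\label{sec:typical}

The following statement contains \cite[Th.~2]{vigneaux}, where $1-\epsilon$ is also required to be a continuity point of the function \eqref{eq:Delta}.\footnote{The restriction $\epsilon<1$ is implicit in \cite{vigneaux}: for $\epsilon=1$ the empty set is admissible, and $s(n,\epsilon)=0$ has no logarithm.}

\begin{theorem}\label{thm:AEP}
Fix any $\epsilon\in(0,1)$ and $\delta>0$, and put $p=1-\epsilon$ and $\Delta=\Delta(p)$. Among the sets $\{v\in\Gr(n):\codim v\le m\}$, let $A_n$ be the smallest that contains $V_n$ with probability at least $p$. Let $s(n,\epsilon)$ be the least cardinality of an arbitrary subset of $\Gr(n)$ that contains $V_n$ with probability at least $p$. There are constants $K,K'>0$ such that, for all large $n$:
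\begin{enumerate}
\item $A_n=\{v\in\Gr(n):\codim v\le\Delta\}$;
\item every $v\in A_n$ satisfies, with $k=\dim v$,
\begin{equation}\label{eq:equi}
\left|\frac{\log_q(\Pr{V_n=v}^{-1})}{n}-\frac n2H_2(k/n)\right|\le\delta;
\end{equation}
\item $Kq^{n\Delta}\le s(n,\epsilon)\le|A_n|\le K'q^{n\Delta}$.
\end{enumerate}
In particular,
\begin{equation}\label{eq:limits}
\begin{split}
\lim_n\frac1n\log_q|A_n|&=\lim_n\frac1n\log_q s(n,\epsilon)\\
&=\lim_n\frac n2H_2(\Delta/n)=\Delta.
\end{split}
\end{equation}
\end{theorem}

\begin{IEEEproof}
By \eqref{eq:Delta}, $\Pr{D<\Delta}<p\le\Pr{D\le\Delta}$. The integers $D_n$ increase to $D$, so the events $\{D_n<\Delta\}$ decrease to $\{D<\Delta\}$, while $\{D_n\le\Delta\}$ always contains $\{D\le\Delta\}$. Hence there is $\eta>0$ such that, for all large $n$,
\begin{equation}\label{eq:gap}
\Pr{D_n<\Delta}+\eta\le p\le\Pr{D_n\le\Delta}.
\end{equation}
This proves part 1.

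Let $v\in A_n$ have codimension $d=n-k\le\Delta$. Corollary~\ref{cor:bounds} with $m=d$ shows that $\log_q(\Pr{V_n=v}^{-1})=nd+O(1)$, uniformly over these finitely many $d$. Moreover,
\begin{equation}\label{eq:H}
\frac n2H_2(k/n)=\frac n2H_2(d/n)=d-\frac{d^2}{n}.
\end{equation}
The left-hand side of \eqref{eq:equi} is therefore $O(1/n)$, which proves part 2.

By \eqref{eq:lower},
\[
1\ge\Pr{V_n\in A_n}\ge|A_n|\,C_\Delta^{-1}q^{-n\Delta}.
\]
Now let $B\subset\Gr(n)$ satisfy $\Pr{V_n\in B}\ge p$. Separating the elements of $B$ of codimension less than $\Delta$ and applying \eqref{eq:upper} to the others, we get
\begin{equation}\label{eq:converse}
p\le\Pr{D_n<\Delta}+|B|\,C_\Delta q^{-n\Delta},
\end{equation}
so $|B|\ge\eta\,C_\Delta^{-1}q^{n\Delta}$ by \eqref{eq:gap}. Since $A_n$ is one such set $B$, part 3 holds with $K=\eta/C_\Delta$ and $K'=C_\Delta$. Part 3 and \eqref{eq:H} give \eqref{eq:limits}.
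\end{IEEEproof}

\begin{remark}
At a jump of the function \eqref{eq:Delta} one has $p=\Pr{D\le\Delta}$. Convergence in law of $D_n$ cannot then decide whether $\Pr{D_n\le\Delta}\ge p$, and \cite[Remark~1]{vigneaux} only places the growth rates between $\Delta-1$ and $\Delta+1$. Monotonicity decides it, because these probabilities approach their limit from above.
\end{remark}

\subsection{Coding}\label{sec:coding}

A $q$-ary block code of length $k$ consists of an encoder $f:\Gr(n)\to\{1,\dots,q\}^k$ and a decoder $\phi$ in the opposite direction. Write $k(n,\epsilon)$ for the least length at which $\Pr{\phi(f(V_n))\ne V_n}\le\epsilon$ can be achieved. The next statement sharpens \cite[Prop.~6]{vigneaux}, which has an error term $o(n)$ and excludes the jumps of $\Delta$.

\begin{proposition}
For every $\epsilon\in(0,1)$,
\begin{equation}
k(n,\epsilon)=n\,\Delta(1-\epsilon)+O(1).
\end{equation}
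\end{proposition}

\begin{IEEEproof}
Some code of length $k$ recovers every element of a given set $B$ if and only if $|B|\le q^k$. Thus $k(n,\epsilon)=\lceil\log_q s(n,\epsilon)\rceil$, and part 3 of Theorem~\ref{thm:AEP} applies.
\end{IEEEproof}

\section{Further remarks}

The same bounds show exactly how far $A_n$ is from being optimal. If $\Delta=0$, then $s(n,\epsilon)=|A_n|=1$. If $\Delta\ge1$, then
\begin{equation}\label{eq:ratio}
\lim_n\frac{s(n,\epsilon)}{|A_n|}=\frac{p-\Pr{D<\Delta}}{\mu(\Delta)}.
\end{equation}

To see this, let $\pi_n$ be the common probability of the subspaces of codimension $\Delta$, and let $N_n$ be the number of subspaces of smaller codimension. Corollary~\ref{cor:bounds} gives $\pi_n=O(q^{-n\Delta})$ and $N_n=O(q^{n(\Delta-1)})$, so $\pi_n(N_n+1)\to0$. Hence
\[
\pi_n|A_n|=\pi_nN_n+\Pr{D_n=\Delta}\to\mu(\Delta).
\]
Put $r_n=p-\Pr{D_n<\Delta}$ and take $n$ large. By \eqref{eq:upper} with $m=\Delta+1$ and \eqref{eq:lower} with $m=\Delta$, every subspace of codimension greater than $\Delta$ has probability at most $\pi_n$. Arguing as in \eqref{eq:converse}, we obtain $r_n\le\pi_ns(n,\epsilon)$. Conversely, probability $p$ is reached by the $N_n$ subspaces above together with $\lceil r_n/\pi_n\rceil$ subspaces of codimension $\Delta$, and \eqref{eq:gap} ensures that there are enough of the latter. Therefore
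\[
r_n\le\pi_ns(n,\epsilon)\le r_n+\pi_n(N_n+1),
\]
and \eqref{eq:ratio} follows.

The limit \eqref{eq:ratio} equals one precisely when $p=\Pr{D\le\Delta}$. At the error probabilities excluded in \cite{vigneaux}, the typical set is thus asymptotically optimal even in its constant factor.

\appendices
\section{Proof of Proposition \ref{prop:mu}}

The sequence with no zeros has probability
\[
c=\prod_{j\ge0}(1+\theta^{-1}q^{-j})^{-1}=\frac1{(-\theta^{-1};q^{-1})_\infty}.
\]
Putting a zero at position $j+1$ multiplies this probability by $\theta^{-1}q^{-j}$. Hence $\Pr{D=d}=c\,\theta^{-d}e_d$, where
\[
e_d:=\sum_{S\subset\Nn,\ |S|=d}\ \prod_{j\in S}q^{-j};
\]
in particular, $e_d$ is finite. We evaluate it by the classical argument for Euler's identity. For $d\ge1$, each $S$ is either a translate $T+1$ with $T\subset\Nn$ and $|T|=d$, or a set $\{0\}\cup(T+1)$ with $T\subset\Nn$ and $|T|=d-1$. Thus
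\[
e_d=q^{-d}e_d+q^{-(d-1)}e_{d-1}.
\]
Together with $e_0=1$, this gives $e_d=q^{-d(d-1)/2}/(q^{-1};q^{-1})_d$, which proves \eqref{eq:mu}.

The expression for $\mu$ in \cite[Sec.~IV-C]{vigneaux} is the same one, because, with $x_0=\frac12-\log_q\theta$,
\begin{align*}
q^{-\frac12(d-x_0)^2+\frac12x_0^2}&=\theta^{-d}q^{-d(d-1)/2},\\
\frac{(q^{-(d+1)};q^{-1})_\infty}{(q^{-1};q^{-1})_\infty}&=\frac1{(q^{-1};q^{-1})_d}.
\end{align*}

\end{document}
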